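\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\pol}{{\sf Pol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Analytic integrability of derived foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a rigid, quasi-smooth and generically smooth derived foliation on a complex manifold is locally induced by a holomorphic map. This answers a question of To\"en and Vezzosi, who proved integrability when the singular set has codimension at least two. We show that integrability can fail, and that it is decided in codimension one: it holds everywhere once it holds outside a subset of codimension two, and at a general point of a singular divisor it is equivalent to the convergence of an explicit normal form. The proofs use obstruction theory for curved $L_\infty$ structures and a Kuranishi gauge fixing on the three-sphere.
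\end{abstract}

\keywords{Derived foliation, Frobenius theorem with singularities, Godbillon--Vey sequence}

\maketitle

\section{Introduction}

\subsection{Derived foliations}
The theory of \emph{derived foliations} was developed by To\"en and Vezzosi \cite{TV1,TV2} in order to handle singular foliations by the methods of derived geometry. A derived foliation $\F$ on a complex manifold $X$ has a cotangent complex $\LL_\F$. It is \emph{rigid and quasi-smooth} if there is an exact triangle
\[ N^*\longrightarrow \Omega^1_X\longrightarrow \LL_\F \]
in which $N^*$ is a vector bundle. All derived foliations in this paper are of this kind. The rank $q$ of $N^*$ is the \emph{codimension} of $\F$. We call $N^*\to\Omega^1_X$ the \emph{conormal map}, and its image the \emph{Pfaffian system}. The \emph{singular set} $\Sing\F$ is the locus where the conormal map has rank less than $q$, and $\F$ is \emph{generically smooth} if this set is nowhere dense.

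A holomorphic map $f:X\to\C^q$ induces a derived foliation $\F_f$, whose leaves are the derived fibres of $f$. We say that $\F$ is \emph{integrable at $p$} if it is equivalent to some $\F_f$ on a neighborhood of $p$, and \emph{locally integrable} if this holds at every point. To\"en and Vezzosi proved that $\F$ is always formally integrable: at each point it is induced by a formal map $\hat f$. They ask in the introduction to \cite{TV2} whether holomorphic derived foliations can also be integrated locally in the analytic topology. Using a theorem of Malgrange \cite{Mal2}, they show that this is so when $\Sing\F$ has codimension at least two; see \cite{TV1} and \cite[Chapter 5]{TV2}. This leaves out every foliation with a ramification divisor or a multiple leaf.

Our aim is to settle the question for all generically smooth foliations. The first main result is a purity theorem, in which the singular set is arbitrary.

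\begin{thm}\label{thm:purity}
Let $\F$ be a generically smooth derived foliation on $X$, and let $S\subset X$ be an analytic subset of codimension at least two. If $\F$ is integrable at every point of $X\setminus S$, then it is locally integrable on $X$.
\end{thm}

A derived foliation is integrable at its non-singular points, so the case $S=\Sing\F$ is the theorem of To\"en and Vezzosi. In general, Theorem \ref{thm:purity} reduces the question to general points of singular divisors. Call $p\in\Sing\F$ \emph{ordinary} if a local frame of $N^*$ maps to forms $\omega_0^1,\dots,\omega_0^q$ with
\begin{equation}\label{eq:ordinary}
\omega_0^1\wedge\cdots\wedge\omega_0^q=x^a\eta,\qquad a\geq1,\quad \eta(p)\neq0,
\end{equation}
where $x$ is a local coordinate vanishing at $p$. To such a point we attach a formal series, the \emph{polar part} of $\F$, computed by an explicit recursion (Definition \ref{def:polar}).

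An ordinary point is a \emph{branch point} if the forms $\omega^j_0$ have rank $q-1$ on the tangent space of $\{x=0\}$. In that case $\hat f$ restricts, on a transversal to the leaves, to a formal cyclic cover of degree $a+1$. We denote its group of formal deck transformations by $\Gamma_p$. Finally, $\F$ is \emph{flat} if $\hat f$ is flat at every point. For a generically smooth foliation with $q=1$ this is automatic.

\begin{thm}\label{thm:criterion}
Let $\F$ be a generically smooth derived foliation.
\begin{itemize}
\item[(a)] $\F$ is locally integrable if and only if its polar part converges at every ordinary singular point.
\item[(b)] If $\F$ is flat, then it is locally integrable if and only if $\Gamma_p$ consists of convergent maps for every branch point $p$.
\end{itemize}
\end{thm}

Our last main result shows that the obstruction occurs along every singular divisor. In particular the question of To\"en and Vezzosi has a negative answer.

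\begin{thm}\label{thm:sharp}
Let $\F$ be a generically smooth derived foliation and let $p$ be an ordinary singular point. On a neighborhood of $p$ there is a derived foliation that has the same conormal map as $\F$ and is not integrable at $p$.
\end{thm}

Thus ``$\Sing\F$ has codimension at least two'' is exactly the condition under which the conormal map alone guarantees local integrability. Subsection \ref{subsec:examples} contains an explicit algebraic foliation on the affine plane that is not integrable. It also shows that Theorem \ref{thm:purity} is false without generic smoothness.

\subsection{About the proofs}
Locally, a derived foliation is a flat connection with values in formal vector fields on $\C^q$, which we call a Godbillon--Vey system. Integrability means that the system can be made convergent by a formal gauge transformation. The problem is therefore to choose a good gauge.

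For Theorem \ref{thm:purity} we surround a point by a three-sphere along which the foliation is integrable. By a theorem of Gabrielov, the local gauges along the sphere differ by convergent transformations. We glue them with a partition of unity and correct the result using the Szeg\H{o} projection. The corrected gauge satisfies a fixed point equation $v=t+K\mu(v)$, of the kind used by Kuranishi \cite{Kur} and in homotopy transfer, and so it converges. The obstruction to this procedure lies in an infinite-dimensional space, but it vanishes because the formal system is defined on the whole ball. Malgrange's theorem is not used.

For Theorem \ref{thm:criterion} the sphere is replaced by a circle around the divisor. Now the negative Fourier modes survive, and they form the polar part. For Theorem \ref{thm:sharp} we modify the foliation formally along the divisor, in the manner of Beauville--Laszlo gluing \cite{BL}, so as to make the polar part diverge.

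\subsection{Other related works}
Godbillon--Vey sequences are the main tool in Malgrange's Frobenius theorem with singularities \cite{Mal1,Mal2}; see \cite[Definition 1.30]{Cas} for higher codimension. Their relation with derived foliations is explained in \cite[Chapter 2]{TV2}. Formal integrability has been extended to great generality by Brantner--Magidson--Nuiten \cite{BMN}. We know of no earlier analytic integrability criterion for derived foliations that allows a singular divisor, and of no earlier non-integrable example in the class considered here.

For a classical foliation of codimension one, Mattei and Moussu \cite{MM} showed that a non-constant formal first integral yields a holomorphic one, with no hypothesis on the singular set. Theorem \ref{thm:sharp} is consistent with this. In our examples the Pfaffian system is generated by exact forms, and it is the derived structure that is not integrable.

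A Godbillon--Vey system is also a curved $L_\infty$ algebra over the de Rham algebra, as in Costello \cite{Cos}. We construct local models by an obstruction theory whose leading differential is contraction with the curvature, as Amorim and Tu do for morphisms of curved $L_\infty$ algebras in \cite[Section 2]{AT}.

\subsection{Organization of the paper}
Section \ref{sec:GV} sets up Godbillon--Vey systems and their first integrals. Section \ref{sec:sphere} carries out the gauge fixing on a sphere. Section \ref{sec:divisor} treats ordinary singular points. The three theorems and the examples are in Section \ref{sec:theorems}.

\section{Godbillon--Vey systems}\label{sec:GV}

In this section we replace derived foliations by explicit local models, and we express integrability as a convergence property.

\subsection{Local models}
We use the filtered form of the definition, which is equivalent to the graded mixed one by \cite[Chapter 1]{TV2}. A derived foliation is a sheaf $A$ of complete filtered commutative dg algebras under the holomorphic de Rham algebra $\Omega^\bullet_X$, the latter with its Hodge filtration. It is required that
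\[ \gr^0A\simeq\OO_X,\qquad \gr^1A\simeq\LL_\F[-1],\qquad \operatorname{Sym}_{\OO_X}(\gr^1A)\simeq\gr A. \]
Equivalences are zigzags of maps under $\Omega_X^\bullet$ that are quasi-isomorphisms on each graded piece.

Let $W\subset X$ be open, and let $t=(t_1,\dots,t_q)$ be variables of degree zero. We give $\Omega^i(W)\,t^\alpha$ the \emph{weight} $i+|\alpha|$, and write $F^k$ for the part of $\Omega^\bullet(W)[[t]]$ of weight at least $k$.

\begin{defi}
A \emph{Godbillon--Vey system} on $W$ is an element $\omega\in\Omega^1(W)[[t]]^q$ such that the derivation $\nabla=d+\sum_j\omega^j\partial_{t_j}$ satisfies $\nabla^2=0$.
\end{defi}

Put $\omega_0=\omega|_{t=0}$. The weight preserving part of $\nabla$ is the Koszul differential $\delta=\sum_j\omega_0^j\partial_{t_j}$. Hence $(\Omega^\bullet_W[[t]],\nabla)$ is a derived foliation $\F_\omega$ with conormal map $\omega_0$.

The system $\omega=-df$ gives $\F_f$. Indeed, $\F_f$ is the pull-back by $f$ of the foliation of $\C^q$ by points, whose algebra $\OO$ has the resolution $(\Omega^\bullet[[t]],\,d-\sum_j dy_j\,\partial_{t_j})$.

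In the algebraic setting the next statement is the local structure theorem of \cite{TV1}. We include a proof in the form we need.

\begin{prop}\label{prop:model}
Every derived foliation is locally equivalent to some $\F_\omega$.
\end{prop}

\begin{proof}
Choose a model $(A,d_A)$ whose sections compute hypercohomology, and a polydisc $W$ on which $N^*$ has a frame. The frame gives forms $\omega_0^j$ and elements $\tau_j\in F^1A^0(W)$ with $d_A\tau_j\equiv\omega_0^j$ modulo $F^2$. Let $\phi:\Omega_W^\bullet[[t]]\to A|_W$ be the continuous map of $\Omega^\bullet$-algebras with $\phi(t)=\tau$. It induces a quasi-isomorphism $(\Omega^\bullet[t],\delta)\to\gr A$ in weight one, and hence in every weight. Since $W$ is Stein, the same is true for sections over $W$.

We correct $\tau$ and $\omega=\omega_0$ inductively. Suppose that
\[ r:=\nabla\omega=\nabla^2t\qquad\text{and}\qquad e:=d_A\tau-\phi(\omega) \]
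both lie in $F^k$. This holds at the start with $k=2$. We have $\nabla^2=\sum_j r^j\partial_{t_j}$ and $d_A\phi-\phi\nabla=\sum_j e^j\,\phi\circ\partial_{t_j}$. Apply these operators to $\omega$. Since $\partial_{t_j}\omega\in F^1$, we obtain
\[ \nabla r\equiv0,\qquad d_Ae\equiv-\phi(r)\pmod{F^{k+1}}. \]
So the weight $k$ part of $(r,e)$ is a cocycle in the cone of $\gr^k\phi$, which is acyclic. Hence there are $\beta\in\Omega^1(W)[t]^q$ of weight $k$ and $s\in F^kA^0(W)^q$ such that
\[ r+\delta\beta\equiv0,\qquad e-\phi(\beta)+d_As\equiv0\pmod{F^{k+1}}. \]
Replacing $(\omega,\tau)$ by $(\omega+\beta,\tau+s)$ moves $r$ and $e$ into $F^{k+1}$, and leaves $\omega_0$ and $\gr\phi$ unchanged. In the limit $\nabla^2=0$ and $\phi$ is an equivalence.
\end{proof}

\subsection{First integrals}
A series $\sum a_\alpha t^\alpha$, whose coefficients are functions or forms on $W$, is \emph{convergent on $W$} if on each compact subset there is a bound $|a_\alpha|\leq CR^{|\alpha|}$. Convergence is preserved by composition and inversion in $t$ and, for holomorphic coefficients, by differentiation.

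The \emph{gauge group} $G(W)$ consists of the $g\in(t)\OO(W)[[t]]^q$ with invertible linear part. Its product is composition in $t$, and $G_1(W)$ is the subgroup of elements $g=t+O(t^2)$. The system $\omega^g$ is defined by $\nabla^g(a\circ g)=(\nabla a)\circ g$. Clearly $\F_{\omega^g}\simeq\F_\omega$, and $\omega^g_0=\omega_0$ if $g\in G_1(W)$.

A \emph{first integral} of $\omega$ is a series $u\in\OO(W)[[t]]$ with $\nabla u=0$. A $q$-tuple $u$ of first integrals is \emph{complete} if $\partial_tu|_{t=0}$ is invertible. In this case
\begin{equation}\label{eq:recover}
\omega=-(\partial_tu)^{-1}du .
\end{equation}
Conversely, any $q$-tuple with invertible linear part defines a system by this formula. If $u$ is a first integral of $\omega$, then $u\circ g$ is one of $\omega^g$.

Fix $p\in W$. By the formal Frobenius theorem there is a unique complete first integral $\hat u$ with coefficients in $\widehat\OO_p$ such that $\hat u(p,t)=t$. Every formal first integral at $p$ is a power series in $\hat u$. We put $\hat f=\hat u|_{t=0}$, so that
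\begin{equation}\label{eq:df}
d\hat f=-\partial_t\hat u|_{t=0}\cdot\omega_0 .
\end{equation}

\begin{prop}\label{prop:equiv}
For a system $\omega$ defined near $p$, consider the following conditions.
\begin{itemize}
\item[(a)] $\F_\omega$ is integrable at $p$.
\item[(b)] $\omega$ has a complete first integral near $p$.
\item[(c)] $\omega^g$ is convergent near $p$ for some $g\in G_1$.
\item[(d)] $\psi\circ\hat f$ converges for some formal automorphism $\psi$ of $(\C^q,0)$.
\end{itemize}
Conditions (b) and (c) are equivalent, and they imply (a) and (d). If the $\omega_0^j$ form a minimal set of generators of the Pfaffian system at $p$, then (a) implies (b). If $\F_\omega$ is generically smooth, all four conditions are equivalent.
\end{prop}

\begin{proof}
Let $u$ be a complete first integral, and write $u=f+Mg$ with $M$ an invertible matrix and $g\in G_1$. Then $u\circ g^{-1}=f+Mt$, so (c) follows from \eqref{eq:recover}. Also $\omega=(-df)^{Mg}$, which gives (a), and $u-f(p)=\psi(\hat u)$, which gives (d). Conversely, a convergent system has a convergent complete first integral, by the holomorphic Frobenius theorem applied to the forms $dt_j-\omega^j$. So (c) implies (b).

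Assume that $\F_\omega\simeq\F_f$. On a small polydisc, the first integrals form $H^0$ of the derived sections of the foliation, and evaluation at $t=0$ is the map to $H^0(\gr^0)=\OO$. Both are preserved by equivalences. Since $f+t$ is a first integral of $-df$, there is a $q$-tuple $u$ of first integrals of $\omega$ with $u|_{t=0}=f$. We have $df=-\partial_tu|_{t=0}\cdot\omega_0$, and the $df_j$ generate the Pfaffian system. If the $\omega_0^j$ generate it minimally, then $\partial_tu(p,0)$ is invertible and (b) holds.

Now let $\F_\omega$ be generically smooth. The $\omega_0^j$ are then linearly independent over $\OO_p$, so they are minimal generators. It remains to show that (d) implies (b). Write $\psi(\hat u)=\sum u_\alpha t^\alpha$, where $u_0$ converges. The coefficient of $t^\alpha$ in $\nabla\psi(\hat u)=0$ is
\begin{equation}\label{eq:recursion}
\sum_j(\alpha_j+1)\,u_{\alpha+e_j}\,\omega_0^j=-du_\alpha+\sum_{|\beta|\leq|\alpha|}u_\beta\,\nu_{\alpha\beta},
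\end{equation}
where the $\nu_{\alpha\beta}$ are linear combinations of coefficients of $\omega$. Let $\Delta\neq0$ be a $q\times q$ minor of $\omega_0$. By Weierstrass preparation there is a polydisc $W\ni p$, on which $u_0$ and $\omega$ are defined, such that every irreducible component of $\{\Delta=0\}\cap W$ contains $p$.

Suppose that $u_\beta$ is holomorphic on $W$ for $|\beta|\leq|\alpha|$. By Cramer's rule, $\Delta u_{\alpha+e_j}$ is the Taylor series of some $b\in\OO(W)^q$. As $\widehat\OO_p$ is faithfully flat over $\OO_p$, the quotient $b/\Delta$ is holomorphic at $p$. Its polar set is a union of components of $\{\Delta=0\}$, and is therefore empty. By induction, all the $u_\alpha$ are holomorphic on $W$.
\end{proof}

\begin{lem}\label{lem:smooth}
Suppose that $\omega_0$ has rank $q$ at $p$. Then $\F_\omega$ is integrable at $p$. Moreover, a holomorphic function near $p$ that is constant on the leaves of $\omega_0=0$ is the value at $t=0$ of a unique first integral of $\omega$. This first integral is convergent if $\omega$ is.
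\end{lem}

\begin{proof}
The equation $\nabla^2t=0$ shows that $\omega_0=0$ is a regular foliation. Let it be defined by a submersion $\rho$. By \eqref{eq:df}, $\hat f$ is the composition of $\rho$ with an invertible formal map, so condition (d) holds.

Let $u$ be a complete first integral, chosen convergent if $\omega$ is convergent. A function constant on the leaves has the form $\chi(u|_{t=0})$, and $\chi(u)$ is the required first integral. Uniqueness follows from \eqref{eq:recursion}.
\end{proof}

We need the following theorem of Gabrielov \cite{Gab}; see also \cite{EH} and \cite[Theorem 1.6]{BCR}. \emph{If $f:(\C^n,0)\to(\C^q,0)$ is holomorphic of generic rank $q$, and $\psi$ is a formal series such that $\psi\circ f$ converges, then $\psi$ converges.}

\begin{lem}\label{lem:transition}
Let $\F_\omega$ be generically smooth. Let $u=f+Mg$ and $u'=f'+M'g'$ be complete first integrals on $W$, with $g,g'\in G_1(W)$. Then $g'\circ g^{-1}$ is convergent on $W$.
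\end{lem}

\begin{proof}
Both $u'\circ g^{-1}$ and $u\circ g^{-1}=f+Mt$ are complete first integrals of the same system. At any $p\in W$ we therefore have $u'\circ g^{-1}=\psi(f+Mt)$, for a formal series $\psi$ centered at $f(p)$. Setting $t=0$ shows that $\psi\circ f=f'$ converges. Since $df=-M\omega_0$ has generic rank $q$, the series $\psi$ converges. The coefficients of $u'\circ g^{-1}$ and of $\psi(f+Mt)$ then agree on a fixed connected neighborhood of $p$. Hence $f'+M'(g'\circ g^{-1})$ is convergent near $p$.
\end{proof}

\section{Gauge fixing on a sphere}\label{sec:sphere}

In this section we prove that integrability extends from a three-sphere to the ball that it bounds.

\subsection{The fixed point equation}
Linear operators on a coefficient ring act on series coefficient by coefficient. A series with coefficients in a Banach algebra is called convergent if $\|a_\alpha\|\leq CR^{|\alpha|}$.

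\begin{lem}\label{lem:fixed}
Let $\B$ be a commutative unital $\C$-algebra, let $K:\B\to\B$ be linear, and let $\mu\in(t)^2\B[[t]]^q$. The equation
\[ v=t+K\mu(v) \]
has a unique solution $v\in(t)\B[[t]]^q$. If $\B$ is a Banach algebra, $K$ is bounded and $\mu$ is convergent, then $v$ is convergent.
\end{lem}

\begin{proof}
The part of $\mu(v)$ of degree $k$ involves only the parts of $v$ of degree less than $k$. This gives existence and uniqueness. In the Banach case, $v\mapsto v-K\mu(v)$ is a holomorphic map near $0\in\B^q$ whose derivative at $0$ is the identity. Restrict its local inverse to $\C^q\subset\B^q$. The Taylor series of this restriction solves the equation.
\end{proof}

We will use the following special case. Let $\Pi$ be a linear projection of $\B$ onto a unital subalgebra, and let $c=t+O(t^2)$ have coefficients in $\B$. Then there is a unique $h=t+O(t^2)$ with coefficients in $\Pi\B$ such that
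\begin{equation}\label{eq:normalize}
\Pi(c\circ h)=t .
\end{equation}
Indeed, this condition is equivalent to $h=t-\Pi\big((c-t)\circ h\big)$.

\subsection{The extension theorem}
Let $B\subset\C^2$ be the unit ball. On $S^3=\partial B$ consider the tangential Cauchy--Riemann operator $\bar L=z_1\partial_{\bar z_2}-z_2\partial_{\bar z_1}$. The space $L^2(S^3)$ is the orthogonal sum of the spaces $\mathcal H_{k,l}$ of harmonic polynomials of bidegree $(k,l)$. The operator $\bar L$ maps $\mathcal H_{k,l}$ to $\mathcal H_{k+1,l-1}$, and $\bar L^*\bar L=l(k+1)$ on $\mathcal H_{k,l}$; see \cite{Fol}.

Let $\Pi$ be the Szeg\H{o} projection onto $\bigoplus_k\mathcal H_{k,0}$. Let $K$ be the inverse of $\bar L$ on its image, taking values in $\ker\Pi$ and extended by zero on the orthogonal complement of the image. Both $\Pi$ and $K$ preserve the total degree $k+l$ and have norm at most one. So they are bounded on the Sobolev space $L^2_2(S^3)$, and
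\begin{equation}\label{eq:homotopy}
a=\Pi a+K\bar La\qquad\text{for } a\in L^2_2(S^3).
\end{equation}
The space $L^2_2(S^3)$ is a Banach algebra of continuous functions. The image of $\Pi$ is the subalgebra of functions that extend holomorphically to $B$, continuously up to the boundary.

\begin{thm}\label{thm:sphere}
Let $\omega$ be a generically smooth Godbillon--Vey system on a neighborhood of $\bar B\times\{0\}$ in $\C^2\times\C^{n-2}$. If $\F_\omega$ is integrable at every point of $S^3\times\{0\}$, then it is integrable at every point of $B\times\{0\}$.
\end{thm}

\begin{proof}
Denote the coordinates by $(z,w)$. By compactness there are finitely many open sets $V_i\subset\C^2$ covering $S^3$, and a polydisc $P\subset\C^{n-2}$ centered at $0$, such that $\omega$ is defined on $\bar B\times2P$ and has a complete first integral
\[ u_i=f_i+M_ig_i,\qquad g_i\in G_1(V_i\times 2P), \]
on each $V_i\times2P$. Let $\B$ be the Banach algebra of bounded holomorphic maps $P\to L^2_2(S^3)$. The operators $\Pi$ and $K$ act boundedly on $\B$.

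\emph{Step 1: gluing.} Choose a smooth partition of unity $\chi_i(z)$ on $S^3$ subordinate to the $V_i$, and set
\[ c=\sum_j\chi_jg_j,\qquad \mu=(\bar Lc)\circ c^{-1}. \]
Then $c=t+O(t^2)$ and $\mu=O(t^2)$, and both have coefficients in $\B$. We claim that $\mu$ is convergent, although $c$ need not be. On $(V_i\cap S^3)\times2P$ we have
\[ c=b_i\circ g_i,\qquad\text{where } b_i=\sum_j\chi_j\cdot(g_j\circ g_i^{-1}). \]
By Lemma \ref{lem:transition}, $b_i$ is locally the Taylor series in $t$ of a function that is smooth in $z$ and holomorphic in $(w,t)$. The same holds for $b_i^{-1}$. Since $\bar Lg_i=0$, we get $\mu=(\bar Lb_i)\circ b_i^{-1}$. So $\mu$ is the Taylor series of such a function on a neighborhood of $S^3\times\bar P\times\{0\}$ in $S^3\times\C^{n-2}\times\C^q$. The Cauchy estimates in $t$ show that $\mu$ is convergent in $\B$.

\emph{Step 2: normalization.} Let $h$ be given by \eqref{eq:normalize}, and put $v=c\circ h$. The coefficients of $h$ lie in $\Pi\B$, so $h$ extends to an element of $G_1(B\times P)$. As $\bar Lh=0$, we have
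\[ \bar Lv=(\bar Lc)\circ h=\mu(v). \]
Since $\Pi v=t$, Equation \eqref{eq:homotopy} becomes $v=t+K\mu(v)$. By Lemma \ref{lem:fixed}, $v$ is convergent in $\B$, and hence in the uniform norm on $S^3\times P$.

\emph{Step 3: the maximum principle.} Given $z_0\in V_i\cap S^3$, choose $\epsilon>0$ so small that the cap
\[ Z=\{z\in\bar B:\operatorname{Re}\langle z,z_0\rangle\geq1-\epsilon\} \]
lies in $V_i$. On $(Z\cap S^3)\times P$ we have $g_i\circ h=b_i^{-1}\circ v$, so the coefficients of $g_i\circ h$ are bounded there by $CR^{|\alpha|}$. These coefficients are continuous on $Z\times P$ and holomorphic where $z\in B$. The cap is a union of discs $\{\langle z,z_0\rangle=\text{const}\}\cap \bar B$ whose boundaries lie in $Z\cap S^3$. So the same bounds hold on $Z\times P$.

Thus the complete first integral $u_i\circ h$ of $\omega^h$ is convergent on the interior of $Z\times P$. By \eqref{eq:recover}, so is $\omega^h$. The interiors of finitely many caps cover a shell $\{r\leq|z|<1\}$. The coefficients of $\omega^h$ are holomorphic on all of $B\times P$, so by the maximum principle $\omega^h$ is convergent on $B\times P$. Now apply Proposition \ref{prop:equiv}.
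\end{proof}

\section{Polar parts along a divisor}\label{sec:divisor}

In this section $\omega$ is a generically smooth system and $p$ is an ordinary singular point. We write $D=\{x=0\}$, with the notation of \eqref{eq:ordinary}.

\subsection{Adapted coordinates}
The form $\eta$ is decomposable and integrable off $D$, hence everywhere by continuity. Since $\eta(p)\neq0$, it is a unit multiple of $d\rho_1\wedge\cdots\wedge d\rho_q$ for a holomorphic submersion $\rho$ with $\rho(p)=0$. From $\omega_0^j\wedge\eta=0$ we get
\[ \omega_0=-E\,d\rho,\qquad\det E=x^a\cdot(\text{unit}), \]
where $E$ is a holomorphic matrix. By \eqref{eq:df} we have $\hat f=\bar f\circ\rho$ for a formal map $\bar f:(\C^q,0)\to(\C^q,0)$, and the Jacobian of $\bar f$ pulls back to $x^a$ times a unit.

Vector fields tangent to the fibres of $\rho$ annihilate this pull-back, so they are tangent to $D$. Hence $D$ is the preimage under $\rho$ of a smooth hypersurface. We may therefore choose \emph{adapted coordinates}
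\[ (x,y,w)\in\C\times\C^{q-1}\times\C^{n-q}\qquad\text{with }\rho=(x,y),\quad D=\{x=0\}. \]
Let $W$ be a small polydisc centered at $p$ in these coordinates.

\subsection{The normal form}
By Lemma \ref{lem:smooth}, there is a unique $q$-tuple $u$ of first integrals on $W\setminus D$ with $u|_{t=0}=\rho$. By \eqref{eq:recursion} its coefficients lie in $\OO(W)[1/x]$, and its linear part is $E^{-1}$. We write
\[ u=\rho+E^{-1}\theta,\qquad\theta=t+O(t^2). \]
Let $\Pi:\OO(W)[1/x]\to\OO(W)$ now denote the projection that deletes the negative powers of $x$. By \eqref{eq:normalize} there is a unique $h\in G_1(W)$ with $\Pi(\theta\circ h)=t$.

\begin{defi}\label{def:polar}
The \emph{polar part} of $\omega$ is $\pol(\omega)=\theta\circ h$. It \emph{converges at $p$} if it is convergent on $W'\setminus D$ for some neighborhood $W'$ of $p$.
\end{defi}

The coefficients of $\pol(\omega)-t$ are polynomials in $1/x$ without constant term. Replacing $\omega$ by $\omega^g$, with $g\in G_1(W)$, replaces $\theta$ by $\theta\circ g$ and so does not change the polar part. Conversely, $\omega^h$ has the complete first integral $\rho+E^{-1}\pol(\omega)$ on $W\setminus D$. Thus the polar part classifies the systems with given $\omega_0$ up to the action of $G_1(W)$. It depends on the coordinates and on the frame of $N^*$, but the next result shows that its convergence does not.

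\begin{prop}\label{prop:polar}
$\F_\omega$ is integrable at $p$ if and only if $\pol(\omega)$ converges at $p$.
\end{prop}

\begin{proof}
Suppose that $\pol(\omega)$ is convergent on $W'\setminus D$. By \eqref{eq:recover}, $\omega^h$ is convergent on the same set. Its coefficients are holomorphic on $W'$, so the maximum principle in $x$ shows that it is convergent near $p$. Hence $\F_\omega$ is integrable at $p$.

Conversely, suppose that $\F_\omega$ is integrable at $p$. After shrinking $W$ and applying an element of $G_1(W)$, we may assume that $\omega$ is convergent. Then $\theta$ is convergent on $W\setminus D$ by Lemma \ref{lem:smooth}. Fix a smaller polydisc $P'$ in the variables $(y,w)$. For small $r>0$, let $\B_r$ be the Banach algebra of Laurent series $\sum_{k\in\mathbb Z}a_k(y,w)x^k$, with $a_k$ holomorphic on $P'$ and
\[ \sum_k r^k\sup_{P'}|a_k|<\infty . \]
The projection $\Pi$ is bounded on $\B_r$. The Cauchy estimates on an annulus around $|x|=r$ show that $\theta$ is convergent in $\B_r$. Since $h=t-\Pi((\theta-t)\circ h)$, Lemma \ref{lem:fixed} shows that $h$, and hence $\theta\circ h$, is convergent in $\B_r$.

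So the coefficients of $\pol(\omega)$ have geometric bounds on $\{|x|=r\}\times P'$. Being polynomials in $1/x$, they satisfy the same bounds for $|x|\geq r$. As $r$ is arbitrarily small, $\pol(\omega)$ converges at $p$.
\end{proof}

\subsection{Branch points}
Let $p$ be a branch point, and put $m=a+1$. The restriction of $\bar f$ to $\{x=0\}$ has rank $q-1$. After reordering the components, $(x,\bar f_2,\dots,\bar f_q)$ is a system of formal coordinates. In these coordinates the Jacobian of $\bar f$ is $\partial_x\bar f_1$, so
\begin{equation}\label{eq:cyclic}
\bar f_1=\beta(\bar f_2,\dots,\bar f_q)+\xi^m,\qquad\xi=x\cdot(\text{unit}).
\end{equation}
We define $\Gamma_p$ to be the group of formal automorphisms $\sigma$ of $(\C^q,0)$ with $\bar f\circ\sigma=\bar f$. By \eqref{eq:cyclic} it is cyclic of order $m$, and $\bar f^*$ is an isomorphism onto the ring of $\Gamma_p$-invariant series.

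\begin{prop}\label{prop:branch}
$\F_\omega$ is integrable at a branch point $p$ if and only if $\Gamma_p$ consists of convergent maps.
\end{prop}

\begin{proof}
We use condition (d) of Proposition \ref{prop:equiv}. If $\psi\circ\bar f$ converges, we can carry out the computation \eqref{eq:cyclic} for this map with convergent series. The group is unchanged, so its elements converge.

Conversely, a finite group of convergent germs can be linearized holomorphically, by averaging. So there are holomorphic coordinates $(x',y')$ in which $\Gamma_p$ multiplies $x'$ by the $m$-th roots of unity and fixes $y'$. The invariant ring is $\C[[x'^m,y']]$. Hence $(x'^m,y')=\psi\circ\bar f$ for some formal automorphism $\psi$.
\end{proof}

\section{The integrability theorems}\label{sec:theorems}

We first deduce Theorems \ref{thm:purity} and \ref{thm:criterion}. We then construct foliations with divergent polar part, and end with two examples. By Proposition \ref{prop:model} we may always assume that $\F=\F_\omega$.

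\subsection{Purity and the criterion}

\begin{proof}[Proof of Theorem \ref{thm:purity}]
Let $p\in S$. Since $S$ has codimension at least two, there are coordinates $(z,w)\in\C^2\times\C^{n-2}$ centered at $p$ such that $p$ is isolated in $S\cap\{w=0\}$. A small sphere around $p$ in this plane is disjoint from $S$. After rescaling, Theorem \ref{thm:sphere} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $H$ be the divisorial part of the zero scheme of $\omega_0^1\wedge\cdots\wedge\omega_0^q$. A singular point that is not ordinary is either a singular point of $H_{\rm red}$, or a zero of the form obtained by dividing by an equation of $H$. These points form an analytic set of codimension at least two. Part (a) therefore follows from Lemma \ref{lem:smooth}, Proposition \ref{prop:polar} and Theorem \ref{thm:purity}.

For (b), let $D$ be a component of $H$, and let $r\leq q-1$ be the generic rank of $\omega_0$ on the tangent spaces of $D$. At a general point of $D$, the restriction of $\hat f$ to $D$ has constant rank $r$. So the fibre of $\hat f$ has dimension at least $n-1-r$. By flatness this dimension is $n-q$, whence $r=q-1$. Thus all singular points outside an analytic set of codimension at least two are branch points. Now use Proposition \ref{prop:branch} in place of Proposition \ref{prop:polar}.
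\end{proof}

\subsection{Non-integrable foliations}
We start with the case $n=q$ and coordinates $\rho=(x,y)$. Let $W=\{|x|<\epsilon\}\times P$ be a polydisc. Let $f:W\to\C^q$ be holomorphic, with $f(0)=0$ and $df=E\,d\rho$. Assume that $\det E$ is $x^a$ times a nowhere vanishing function, where $a\geq1$. Put $\widehat\OO=\C[[x,y]]$ and
\[ T=f+x^{a+2}\,\widehat\OO^{\,q}. \]

For $\varphi\in T$ we have $d\varphi=M\,df$ with $M\equiv1$ modulo $x$. Let $\omega_\varphi$ be the system with coefficients in $\widehat\OO$ that has the complete first integral $\varphi+Mt$. Its constant term is $-df$. Define $\theta$, with coefficients in $\widehat\OO[1/x]$, by the Taylor expansion of the identity $\varphi(\rho+E^{-1}\theta)=\varphi+Mt$. Explicitly,
\begin{equation}\label{eq:theta}
\theta=t-M^{-1}\sum_{|\alpha|\geq2}\frac{\partial^\alpha\varphi}{\alpha!}\,(E^{-1}\theta)^\alpha .
\end{equation}
Applying $\nabla$ to the identity shows that $\rho+E^{-1}\theta$ is a first integral of $\omega_\varphi$. As in Definition \ref{def:polar}, we obtain a formal gauge transformation $h_\varphi$ and a polar part $\pol(\varphi)=\theta\circ h_\varphi$.

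By a \emph{scalar coefficient} of a polar part we mean the coefficient of a monomial $x^{-i}y^\beta t^\alpha$ in one of its components. Let $e_1$ be the first basis vector of $\C^q$.

\begin{lem}\label{lem:twist}\hfill
\begin{itemize}
\item[(i)] Each scalar coefficient of $\pol(\varphi)$ is a polynomial in finitely many Taylor coefficients of $\varphi\in T$.
\item[(ii)] For every $\varphi\in T$ and $N\geq a+2$, there is a monomial $\nu$ divisible by $x^N$ such that $\pol(\varphi+\nu e_1)\neq\pol(\varphi)$.
\item[(iii)] If $\varphi-f\in\C[y][[x]]^q$, then $\pol(\varphi)$ is the polar part of a holomorphic Godbillon--Vey system on $W$ with constant term $-df$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:theta} and \eqref{eq:normalize}, the coefficient of $t^\alpha$ in $\pol(\varphi)$ is obtained by finitely many ring operations and applications of $\Pi$. The inputs are the derivatives of $\varphi$ and the entries of $E^{-1}$ and of $M^{-1}=\sum_k(1-M)^k$. All pole orders are bounded independently of $\varphi$. This proves (i).

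Under the hypothesis of (iii), these operations take place in $\OO(P)((x))$. So the coefficients of $\pol(\varphi)$ lie in $\OO(P)[1/x]$. Let $\widetilde\omega$ be the system on $W\setminus\{x=0\}$ with complete first integral $\rho+E^{-1}\pol(\varphi)$. By \eqref{eq:recover} its coefficients are meromorphic along $x=0$. Their expansions at the origin are those of $(\omega_\varphi)^{h_\varphi}$, which have no poles. Hence $\widetilde\omega$ is holomorphic on $W$. Its constant term is $-df$, and its polar part is $\pol(\varphi)$.

For (ii), let $R=\varphi^*\C[[t]]\subset\widehat\OO$. The Jacobian of $\varphi$ is non-zero, so $\varphi^*$ is injective and $R$ is a normal Noetherian ring. Suppose that $\pol(\varphi+\nu e_1)=\pol(\varphi)$. Then $\omega_{\varphi+\nu e_1}$ and $\omega_\varphi$ are formally gauge equivalent. So $\varphi+\nu e_1$ is a power series in $\varphi$, and $\nu\in R$.

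If this happens for every monomial divisible by $x^N$, then $x^N\C[x,y]\subset R$. Each coordinate $s$ then lies in the fraction field of $R$ and satisfies $R[s]\subset x^{-N}R$. So $s$ is integral over $R$, and $s\in R$. This makes $\varphi$ invertible, which contradicts $a\geq1$.
\end{proof}

\begin{prop}\label{prop:divergent}
There is a Godbillon--Vey system on $W$ with constant term $-df$ that is not integrable at the origin.
\end{prop}

\begin{proof}
For positive rational numbers $r$ and $C$, consider the polar parts whose coefficients of $t^\alpha$, for $|\alpha|\geq2$, are holomorphic near $\{|x|=r,\ |y_i|\leq r\}$ and bounded there by $C^{|\alpha|}$. Enumerate these sets as $Q_1,Q_2,\dots$. Every polar part that converges at the origin lies in some $Q_j$. By the Cauchy inequalities, each scalar coefficient is bounded on each $Q_j$.

We construct $\varphi_0=f,\varphi_1,\varphi_2,\dots$ in $T$, together with scalar coefficients $\ell_1,\ell_2,\dots$, such that
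\begin{equation}\label{eq:escape}
|\ell_i(\pol(\varphi_j))|>\sup_{Q_i}|\ell_i|\qquad\text{for all }i\leq j .
\end{equation}
Given $\varphi_{j-1}$, use Lemma \ref{lem:twist}(i) to choose $N\geq a+2+j$ so that $\ell_i\circ\pol$, for $i<j$, does not depend on terms divisible by $x^N$. By parts (i) and (ii) of the lemma, there are a monomial $\nu$ divisible by $x^N$ and a scalar coefficient $\ell_j$ such that
\[ c\longmapsto\ell_j\big(\pol(\varphi_{j-1}+c\nu e_1)\big) \]
is a non-constant polynomial. Set $\varphi_j=\varphi_{j-1}+c\nu e_1$ with $|c|$ large.

The $x$-adic limit $\varphi$ of the $\varphi_j$ satisfies $\varphi-f\in\C[y][[x]]^q$. By \eqref{eq:escape} and Lemma \ref{lem:twist}(i), $\pol(\varphi)$ lies in no $Q_j$. We conclude by Lemma \ref{lem:twist}(iii) and Proposition \ref{prop:polar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $\F$ is not integrable at $p$, there is nothing to prove. Otherwise $\F\simeq\F_f$ near $p$, with $f(p)=0$. In adapted coordinates we have $f=\bar f\circ\rho$, where $\bar f$ is holomorphic and its Jacobian is $x^a$ times a unit. Let $\widetilde\omega$ be the system given by Proposition \ref{prop:divergent} for $\bar f$. Then $\rho^*\widetilde\omega$ has constant term $-df$. A complete first integral of $\rho^*\widetilde\omega$ near $p$ would restrict, on the slice $w=0$, to one of $\widetilde\omega$. So $\rho^*\widetilde\omega$ is not integrable at $p$.
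\end{proof}

\begin{rmk}
If $f$ is polynomial and $\det E$ is a constant multiple of $x^a$, the construction takes place in $\C[y]((x))$, and $\widetilde\omega$ has polynomial coefficients. Taking $f=x^2$ gives a non-integrable algebraic derived foliation of codimension one on the affine line.
\end{rmk}

\subsection{Two examples}\label{subsec:examples}
Let $\lambda(s)=\sum_{k\geq1}k!\,s^k$, and put
\[ b(x)=\int_0^x\lambda(x^2-s^2)\,ds=\sum_{k\geq1}k!\,\kappa_k\,x^{2k+1},\qquad\kappa_k=\int_0^1(1-s^2)^k\,ds . \]
Since $\kappa_k\geq1/(k+1)$, the series $b$ diverges.

\smallskip
\emph{A non-integrable fold.} On the affine plane consider
\[ \omega=\big(-2x\,dx,\ \ -dy-\lambda(t_1)\,dx\big). \]
This is a Godbillon--Vey system, because $\nabla\lambda(t_1)$ is a multiple of $dx$. Its coefficients are polynomial, so $\F_\omega$ is the analytification of an algebraic derived foliation. At the origin,
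\[ \hat u=\Big(x^2+t_1,\ \ y+t_2+\int_0^x\lambda(x^2+t_1-s^2)\,ds\Big),\qquad\hat f=(x^2,\ y+b(x)). \]
The origin is a branch point, and $\Gamma_0$ is generated by $(x,y)\mapsto(-x,\,y+2b(x))$. This map diverges, so $\F_\omega$ is not integrable at the origin. Its Pfaffian system is nevertheless generated by $d(x^2)$ and $dy$.

\smallskip
\emph{Failure of purity without generic smoothness.} On the same plane take $q=3$ and
\[ \omega=\big(-2x\,dx,\ \ -dy,\ \ -d(xy)-\lambda(t_1)\,dx\big). \]
We claim that $\F_\omega$ is integrable at every point except the origin.

Away from the origin $\omega_0$ has rank two. After a local linear gauge transformation we have $\omega_0=(-dx,-dy,0)$, and $\delta$ is then exact in positive form degree. We use Fedosov's iteration \cite{Fed}, starting from $u=(x+t_1,\,y+t_2,\,t_3)$, for which $\nabla u\in F^2$. If $\nabla u\in F^k$, its part of weight $k$ is $\delta$-closed. It can therefore be removed by adding to $u$ a term of degree $k$ in $t$. The limit is a complete first integral.

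At the origin the three forms $\omega_0^j$ generate the Pfaffian system minimally, and
\[ \hat f=\big(x^2,\ y,\ x(y+b_1(x^2))\big),\qquad\text{where } b(x)=x\,b_1(x^2). \]
Suppose that $\F_\omega$ is integrable there. By Proposition \ref{prop:equiv}, the ideal $I\subset\C[[x,y,x',y']]$ generated by the components of $\hat f(x,y)-\hat f(x',y')$ has convergent generators. Ideal quotients commute with completion, so the same is true of
\[ I:(x-x')=\big(y-y',\ x+x',\ y+b_1(x^2)\big). \]
This smooth formal curve is then convergent, so $b_1$ converges. This is a contradiction. Hence the non-integrable locus is a single point of the plane, and generic smoothness cannot be dropped from Theorem \ref{thm:purity}.

\begin{thebibliography}{99}

\bibitem{AT} Amorim, L.; Tu, J., \emph{The inverse function theorem for curved L-infinity spaces.} J. Noncommut. Geom. 16 (2022).

\bibitem{BL} Beauville, A.; Laszlo, Y., \emph{Un lemme de descente.} C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995), 335--340.

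\bibitem{BCR} Belotto da Silva, A.; Curmi, O.; Rond, G., \emph{A proof of A. Gabrielov's rank theorem.} J. \'Ec. polytech. Math. 8 (2021). arXiv:2008.13130.

\bibitem{BMN} Brantner, L.; Magidson, K.; Nuiten, J., \emph{Formal integration of derived foliations.} arXiv:2502.05257, 2025.

\bibitem{Cas} Casale, G., \emph{Le groupo\"{\i}de de Galois de $P_1$ et son irr\'eductibilit\'e.} arXiv:math/0510657, 2005.

\bibitem{Cos} Costello, K., \emph{A geometric construction of the Witten genus, II.} arXiv:1112.0816, 2011.

\bibitem{EH} Eakin, P.; Harris, G., \emph{When $\Phi(f)$ convergent implies $f$ is convergent.} Math. Ann. 229 (1977), 201--210.

\bibitem{Fed} Fedosov, B., \emph{A simple geometrical construction of deformation quantization.} J. Differential Geom. 40 (1994), 213--238.

\bibitem{Fol} Folland, G., \emph{The tangential Cauchy--Riemann complex on spheres.} Trans. Amer. Math. Soc. 171 (1972), 83--133.

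\bibitem{Gab} Gabrielov, A., \emph{Formal relations among analytic functions.} Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 1056--1090.

\bibitem{Kur} Kuranishi, M., \emph{New proof for the existence of locally complete families of complex structures.} Proc. Conf. Complex Analysis (Minneapolis, 1964), 142--154, Springer, 1965.

\bibitem{Mal1} Malgrange, B., \emph{Frobenius avec singularit\'es. I. Codimension un.} Publ. Math. IH\'ES 46 (1976), 163--173.

\bibitem{Mal2} Malgrange, B., \emph{Frobenius avec singularit\'es. II. Le cas g\'en\'eral.} Invent. Math. 39 (1977), 67--89.

\bibitem{MM} Mattei, J.-F.; Moussu, R., \emph{Holonomie et int\'egrales premi\`eres.} Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 469--523.

\bibitem{TV1} To\"en, B.; Vezzosi, G., \emph{Algebraic foliations and derived geometry: the Riemann--Hilbert correspondence.} Selecta Math. (N.S.) 29 (2023). arXiv:2001.05450.

\bibitem{TV2} To\"en, B.; Vezzosi, G., \emph{Derived foliations.} arXiv:2305.08212, version of August 2025.

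\end{thebibliography}
\end{document}
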